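\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\calC}{\mathcal C}
\newcommand{\calG}{\mathcal G}
\newcommand{\calM}{\mathcal M}
\newcommand{\calP}{\mathcal P}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\calR}{\mathcal R}
\newcommand{\calS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Szeg\H o asymptotics for real convex polytopes:\\ kernels, ellipses, and geometric means}
\author{Claude}
\date{Autonomous unpublished manuscript}
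\maketitle

\begin{abstract}
We find the strong asymptotics of the Christoffel function of a positive continuous weight on an arbitrary convex polytope in $\RR^d$, at almost every point of $\CC^d$. This extends Szeg\H o's theorem for an interval. The asymptotics are governed by one supporting simplex or strip; for a simplex, the weight enters only through its geometric mean along an inscribed ellipse.
\end{abstract}

\section{Introduction}

Let $K\subset\RR^d\subset\CC^d$ be a convex body and $w$ a positive continuous function on $K$. Write $\calP_n$ for the complex polynomials of degree at most $n$. The \emph{Christoffel--Darboux kernel} is
$$B_n(z,z'):=\sum_j p_j(z)\overline{p_j(z')},$$
where $\{p_j\}$ is an orthonormal basis of $\calP_n$ in $L^2(K,w\,dx)$. Its reciprocal on the diagonal is the \emph{Christoffel function},
\begin{equation}\label{eqn:chr}
\frac1{B_n(z,z)}=\min\Bigl\{\int_K|p|^2w\,dx\colon p\in\calP_n,\ p(z)=1\Bigr\}.
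\end{equation}
Off $K$ the kernel grows exponentially, at a rate given by the Siciak--Zaharjuta extremal function $V_K$:
\begin{equation}\label{eqn:root}
\tfrac1{2n}\log B_n(z,z)\longrightarrow V_K(z);
\end{equation}
see \cite{BS} and \cite[Lemma 2.9]{BPSS}.

When $d=1$, a theorem of Szeg\H o \cite[Chapter XII]{Sz} determines $B_n(z,z)$ up to a factor $1+o(1)$. For $K=[-1,1]$, $z\notin K$ and $V=V_K(z)$ it gives
\begin{equation}\label{eqn:szego}
B_n(z,z)\sim\frac{e^{(2n+2)V}}{4\pi\sinh V\;G(z)\,|z^2-1|^{1/2}},
\end{equation}
where $G(z)$ is the geometric mean of $w$ with respect to harmonic measure at $z$.

In several variables, work on $B_n$ has mostly concerned its behaviour on $K$; see for instance \cite{BBW} and \cite{KL}. Explicit kernels are available for classical weights on the ball, the simplex and the cube \cite{DX}. For other bodies we know of nothing off $K$ that identifies the subexponential factor hidden in (\ref{eqn:root}), even for Lebesgue measure on a general quadrilateral. Beckermann, Putinar, Saff and Stylianopoulos \cite{BPSS} drew attention to this gap. Their description of the effect of outlying point masses is complete in one variable under smoothness assumptions, but in several variables it is held back by the lack of asymptotics for the normalized kernel
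$$C_n(z,z'):=\frac{B_n(z,z')}{\sqrt{B_n(z,z)B_n(z',z')}}.$$

In this paper we obtain the analogue of (\ref{eqn:szego}) for all convex polytopes. The starting point is a theorem of Ma`u \cite{Mau}, which builds on work of Lundin \cite{Lu}, Baran \cite{Ba}, and Burns, Levenberg and Ma`u \cite{BLM}. It says that $V_K$ is the maximum of the extremal functions of finitely many supporting simplices and strips. The reason is that an ellipse inscribed in $K$ is already inscribed in one of them, where the square map turns it into an ellipse centered at the origin. We show that this reduction is accurate enough to give the constant in the asymptotics as well as the exponent.

\begin{theorem*}[Proposition \ref{prop:generic} and Theorem \ref{thm:main}]
Let $K\subset\RR^d$ be a convex polytope with nonempty interior. For each $z$ outside a closed null subset of $\CC^d$ there is a supporting simplex or strip
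$$S=\{\lambda_0\ge0,\dots,\lambda_m\ge0\},\qquad \lambda_0+\dots+\lambda_m=1,$$
such that, with $V=V_K(z)$,
\begin{equation}\label{eqn:main}
B_n(z,z)\sim\frac{n^{(m-1)/2}\,e^{(2n+m+1)V}}{(4\pi\sinh V)^{(m+1)/2}\;J\,G(z)\,|\lambda_0(z)\cdots\lambda_m(z)|^{1/2}}.
\end{equation}
If $S$ is a simplex ($m=d$), then $J=d!\operatorname{vol}(S)$ and $G(z)$ is the geometric mean of $w$ along the inscribed ellipse whose complexification contains $z$. If $S$ is a strip ($m<d$), then $J$ is a Jacobian and $G(z)\in(0,\infty)$ is given by the extremal problem (\ref{eqn:M}).
\end{theorem*}

The exceptional set is explicit and does not depend on $w$. We do not obtain asymptotics on that set, nor at points whose ellipse touches a curved part of the boundary of a convex body.

In Section \ref{sec:regular} we recast the theorem of \cite{Mau} as a linear program. Strict complementarity then shows that almost every point lies on an ellipse that touches the facets of one simplex or strip and no others.

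In Section \ref{sec:extremal} we study a Szeg\H o extremal problem over such an ellipse.

In Section \ref{sec:sphere} we lift $K$ to a sphere by the square map, so that the ellipse becomes a great circle. This way of treating orthogonal polynomials on a simplex is due to Xu \cite{Xu}.

In Section \ref{sec:beams} we estimate the lifted Christoffel function from both sides. The test polynomials are Gaussian beams along the circle, a familiar device in spectral theory \cite{Ra}. The matching bound comes from coordinates in which every polynomial, whatever its degree, is a competitor for the problem of Section \ref{sec:extremal}.

In Section \ref{sec:main} we prove (\ref{eqn:main}) and work out two planar examples.

In Section \ref{sec:off} we turn to the normalized kernel of \cite{BPSS}.

\begin{theorem*}[Theorem \ref{thm:off}]
Suppose $z,z'$ are regular points whose supporting sets are simplices. If their ellipses have finite intersection, then $C_n(z,z')\to0$. If $z=f(\zeta)$ and $z'=f(\zeta')$ for the same regular ellipse $f$, with $|\zeta|,|\zeta'|>1$, then
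$$|C_n(z,z')|^2\longrightarrow\left(\frac{(|\zeta|^2-1)(|\zeta'|^2-1)}{|\zeta\overline{\zeta'}-1|^2}\right)^{(d+1)/2}.$$
\end{theorem*}

We finish with a local form of (\ref{eqn:main}), in which the measure is prescribed only near the ellipse.

\section{Simplices, strips, and regular points}\label{sec:regular}

From now on $K=\{x\in\RR^d\colon \ell_i(x)\ge0,\ i=1,\dots,N\}$ is a compact convex polytope with nonempty interior, and there is one real affine function $\ell_i$ for each facet. Put
$$\calC:=\Bigl\{c\in[0,\infty)^N\colon \sum_i c_i\ell_i\equiv1\Bigr\}.$$
Evaluation at an interior point of $K$ shows that $\calC$ is bounded. Since $K$ is bounded, the gradients of the $\ell_i$ satisfy a linear relation with strictly positive coefficients. Hence $\calC$ is a polytope containing a point with all coordinates positive.

Let $c$ be a vertex of $\calC$ and $I:=\{i\colon c_i>0\}$. The functions $c_i\ell_i$, $i\in I$, are linearly independent; call them $\lambda_0,\dots,\lambda_m$. Then $1\le m\le d$ and $\sum\lambda_\alpha=1$. The set
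$$S:=\{\lambda_0\ge0,\dots,\lambda_m\ge0\}\supset K$$
is a simplex if $m=d$, and otherwise a strip over an $m$-dimensional simplex. We write $\calS(K)$ for the collection of these sets.

Given $S$, choose real affine functions $y=(y_1,\dots,y_{d-m})$ such that $(\lambda_1,\dots,\lambda_m,y)$ is a coordinate system. We write points as $x=(\lambda,y)$ and define $J>0$ by
$$dx=J\,d\lambda_1\cdots d\lambda_m\,dy.$$
If $m=d$ then $J=d!\operatorname{vol}(S)$. Throughout, an integral over a space of dimension $0$ means evaluation.

By an \emph{ellipse} we mean a map
$$f(\zeta)=a+b\zeta+\bar b/\zeta,\qquad a\in\RR^d,\ b\in\CC^d\setminus\{0\}.$$
Its real locus $E:=\{f(e^{i\theta})\colon\theta\in\RR\}$ may be a line segment.

\begin{definition}\label{def:regular}\rm
An ellipse $f$ is \emph{regular} if there is $S\in\calS(K)$ such that
\begin{enumerate}
\item each $\lambda_\alpha$ has minimum $0$ on $E$ and does not vanish identically there;
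\item $\ell_i>0$ on $E$ for all $i\notin I$.
\end{enumerate}
A point $z$ is \emph{regular} if $z=f(\zeta)$ for a regular ellipse $f$ and some $|\zeta|>1$.
\end{definition}

Such an ellipse is inscribed in both $K$ and $S$, and by the results of \cite{Mau},
\begin{equation}\label{eqn:V}
V_K(f(\zeta))=V_S(f(\zeta))=\log|\zeta|\quad\hbox{for }|\zeta|>1.
\end{equation}
We use (\ref{eqn:V}) only to express our formulas in terms of $V_K$.

\begin{proposition}\label{prop:generic}
Let $\Omega$ be the set of $z\in\CC^d\setminus K$ such that $\ell_i(z)\ne0$ for all $i$ and the function $c\mapsto\sum_ic_i|\ell_i(z)|$ has only one maximum point on $\calC$. Then $\Omega$ is open and its complement has measure zero. Each $z\in\Omega$ is regular, $S$ is given by the maximizing vertex, and the maximum equals $\cosh V_K(z)$.
\end{proposition}

\begin{proof}
Openness is clear. The functions $|\ell_i|$ are linearly independent on $\CC^d$, because only $|\ell_i|$ is singular at a generic point of $\{\ell_i=0\}$. They are real analytic on the connected set $\{\prod\ell_i\ne0\}$. So two distinct vertices of $\calC$ give the same value only on a null set.

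Let $z\in\Omega$. The maximum exceeds $1$. Otherwise, using a point of $\calC$ with positive coordinates, we would find that every $\ell_i(z)$ is real and nonnegative, so that $z\in K$. Write the maximum as $\cosh V$ with $V>0$. For $a\in\RR^d$ define $f_a$ by
$$f_a(e^{i\theta})=a+\frac{\Re z-a}{\cosh V}\cos\theta-\frac{\Im z}{\sinh V}\sin\theta;$$
then $f_a(e^V)=z$. The minimum of $\ell_i$ on the real locus of $f_a$ is
$$\ell_i(a)-\Bigl(\frac{(\Re\ell_i(z)-\ell_i(a))^2}{\cosh^2V}+\frac{(\Im\ell_i(z))^2}{\sinh^2V}\Bigr)^{1/2}.$$
This is a strictly increasing function of $\ell_i(a)$, and substitution shows that it vanishes when $\ell_i(a)$ equals
$$g_i:=\frac{|\ell_i(z)|\cosh V-\Re\ell_i(z)}{\sinh^2V}.$$

For $c\in\calC$ we have $\sum c_ig_i=(\cosh V\sum c_i|\ell_i(z)|-1)/\sinh^2V$. Hence the linear program of maximizing $\sum c_ig_i$ over $\calC$ has value $1$ and a unique solution $c$. Its dual is to minimize $t$ subject to $t\ell_i(0)+\nabla\ell_i\cdot a\ge g_i$ for all $i$.

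By the Goldman--Tucker theorem \cite{GT}, a linear program with an optimal solution has a pair of primal and dual optimal solutions in which, for each $i$, exactly one of the $i$-th primal variable and the $i$-th dual slack is positive. Since $t=1$ at the optimum, we obtain $a$ with $\ell_i(a)=g_i$ when $c_i>0$ and $\ell_i(a)>g_i$ when $c_i=0$. No $\lambda_\alpha\circ f_a$ vanishes identically, as $\lambda_\alpha(z)\neq0$. So $f_a$ is regular, and $V=V_K(z)$ by (\ref{eqn:V}).
\end{proof}

\section{An extremal problem over an ellipse}\label{sec:extremal}

In this section and the next three, we fix a regular ellipse $f$, its simplex or strip $S$, and a point $z=f(\zeta)$ with $|\zeta|>1$. Put $y_0:=y(z)$ and $y_\theta:=y(f(e^{i\theta}))$. The slices of $K$ over the ellipse, and the weight on them, are
$$K_\theta:=\{y\in\RR^{d-m}\colon(\lambda(f(e^{i\theta})),y)\in K\},\qquad w_\theta(y):=w(\lambda(f(e^{i\theta})),y).$$
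By condition 2 of Definition \ref{def:regular}, $K_\theta$ contains a cube of fixed size centered at $y_\theta$. Note also that
$$Y_f(\eta):=\eta\,y(f(1/\eta))$$
is a polynomial in $\eta$, with $Y_f(e^{-i\theta})=e^{-i\theta}y_\theta$ and $Y_f(1/\zeta)=y_0/\zeta$.

For a continuous $2\pi$-periodic function $\rho\ge0$, define
\begin{equation}\label{eqn:M}
\calM(\rho):=\inf_F\ \frac1{2\pi}\int_0^{2\pi}\rho(\theta)\int_{K_\theta}|F(e^{-i\theta},e^{-i\theta}y)|^2w_\theta(y)\,dy\,d\theta,
\end{equation}
the infimum being over polynomials $F(\eta,Y)$ with $F(1/\zeta,y_0/\zeta)=1$. The constant in (\ref{eqn:main}) is
$$G(z):=\frac{\calM(1)}{1-|\zeta|^{-2}}.$$
Harmonic measure at $\zeta$ and the associated geometric mean are denoted by
$$d\omega_\zeta:=\frac{|\zeta|^2-1}{|\zeta-e^{i\theta}|^2}\frac{d\theta}{2\pi},\qquad\calG(\rho):=\exp\int\log\rho\,d\omega_\zeta .$$

\begin{lemma}\label{lem:M}
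\begin{enumerate}
\item If $\rho>0$ then $\calM(\rho)=\calG(\rho)\calM(1)$. If $\rho\geq0$ then $\calM(\rho)\le\calG(\rho)\calM(1)$.
\item $0<G(z)<\infty$.
\item If $m=d$ then $G(z)=\exp\int\log w(f(e^{i\theta}))\,d\omega_\zeta(\theta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
First let $\rho(\theta)=|\exp q(e^{-i\theta})|^2$ with $q$ a polynomial, so that $\calG(\rho)=|\exp q(1/\zeta)|^2$. Multiplying $F$ by polynomials that approximate $e^{q}$ or $e^{-q}$ uniformly on the closed unit disk gives the two inequalities that make up $\calM(\rho)=\calG(\rho)\calM(1)$. Such $\rho$ are uniformly dense among positive continuous functions, and $\calM$ is monotone and homogeneous, so equality holds for all $\rho>0$. For $\rho\ge0$ use $\rho\le\rho+\eps$.

For (2.), finiteness is clear. Write
$$F(\eta,Y_f(\eta)+\eta u)=\sum_j\eta^jq_j(u),\qquad\deg q_j\le j.$$
Restrict the inner integral in (\ref{eqn:M}) to a fixed cube about $y_\theta$. By Parseval's identity, the result is at least a constant times $\sum_j\|q_j\|^2$, where the norm is that of $L^2$ on the cube. Expansion in Legendre polynomials gives $|q_j(0)|\le C(j+1)^d\|q_j\|$. Since $1=\sum_j\zeta^{-j}q_j(0)$ and $|\zeta|>1$, the Cauchy--Schwarz inequality bounds $\sum_j\|q_j\|^2$ from below.

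If $m=d$ and $w=1$, then $\calM(1)=1-|\zeta|^{-2}$, again by Parseval and Cauchy--Schwarz. Now (3.)\ follows from (1.)\ with $\rho(\theta)=w(f(e^{i\theta}))$.
\end{proof}

We next add $m-1$ variables, which will describe the directions normal to a great circle. Let $\calR$ be the ring of polynomials $F(\eta,\tau,Y)$, where $\tau\in\CC^{m-1}$, and put
$$F^\sharp(\phi,T,y):=F(e^{-2i\phi},e^{-i\phi}T,e^{-2i\phi}y),\qquad\Lambda F:=F(1/\zeta,0,y_0/\zeta).$$
For $1\le L\le\infty$, define
$$\|F\|_{\rho,L}^2:=\frac1{2\pi}\int_0^{2\pi}\rho(2\phi)\int_{[-L,L]^{m-1}}\int_{K_{2\phi}}|F^\sharp|^2\,w_{2\phi}(y)\,e^{-|T|^2}\,dy\,dT\,d\phi .$$
Let $h_{k,L}$ be the orthonormal polynomials for the weight $e^{-T^2}$ on $[-L,L]$, and let
$$H_L:=\sum_{k\ge0}h_{k,L}(0)^2|\zeta|^{-k}.$$

\begin{lemma}\label{lem:H}
We have $\inf\{\|F\|^2_{\rho,L}\colon\Lambda F=1\}=\calM(\rho)H_L^{1-m}$. Moreover,
$$\lim_{L\to\infty}H_L=H_\infty=\bigl(\pi(1-|\zeta|^{-2})\bigr)^{-1/2}.$$
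\end{lemma}

\begin{proof}
For a multi-index $\beta$ put $h_\beta(T):=\prod_jh_{\beta_j,L}(T_j)$. Since $h_{k,L}$ has the parity of $k$, the expression
$$\hat h_\beta(\eta,\tau):=\eta^{|\beta|/2}h_\beta(\eta^{-1/2}\tau)$$
is a polynomial. It is a nonzero constant times $\tau^\beta$, plus terms of lower degree in $\tau$. So each $F\in\calR$ is a finite sum $\sum_\beta\hat h_\beta F_\beta$ with polynomials $F_\beta(\eta,Y)$.

As $\hat h_\beta^\sharp=e^{-i|\beta|\phi}h_\beta(T)$, integration in $T$ shows that $\|F\|^2_{\rho,L}$ is the sum over $\beta$ of the integrals (\ref{eqn:M}) for the $F_\beta$. Also
$$\Lambda F=\sum_\beta h_\beta(0)\zeta^{-|\beta|/2}F_\beta(1/\zeta,y_0/\zeta),$$
where only even $|\beta|$ contribute. The $F_\beta$ can be chosen independently, so the first assertion follows from the Cauchy--Schwarz inequality and its case of equality.

The value of $H_\infty$ is Mehler's formula at the origin. For each $k$ we have $h_{k,L}\to h_{k,\infty}$, because the moments converge. The $L^2$ norm of $h_{k,L}$ on $[-1,1]$ is bounded, so $|h_{k,L}(0)|\le C(k+1)$. Now apply dominated convergence.
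\end{proof}

\section{Lifting to the sphere}\label{sec:sphere}

A nonnegative trigonometric polynomial of degree one that has a zero is of the form $A\sin^2\frac12(\theta-\theta_0)$. Hence there are $e_1,e_2\in\RR^{m+1}$ such that
$$\lambda_\alpha(f(e^{2i\phi}))=\gamma_\alpha(\phi)^2,\qquad\gamma(\phi):=e_1\cos\phi+e_2\sin\phi .$$
Since $\sum\lambda_\alpha=1$, the vectors $e_1,e_2$ are orthonormal. So $\gamma$ is a great circle on the unit sphere $\mathbb S^m$, and none of its coordinates vanishes identically. This is the correspondence between Hooke and Newton ellipses in \cite{Mau}.

Complete $e_1,e_2$ to an orthonormal basis, and introduce the linear coordinates
$$s:=v\cdot(e_1+ie_2),\quad s^*:=v\cdot(e_1-ie_2),\quad t:=(v\cdot e_3,\dots,v\cdot e_{m+1})$$
on $\CC^{m+1}$. Choose $\xi$ with $\xi^2=\zeta$, and let
$$v^0:=\tfrac12\bigl(\xi(e_1-ie_2)+\xi^{-1}(e_1+ie_2)\bigr),\qquad\tilde z:=(v^0,y_0).$$
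At $v^0$ we have $s=\xi$, $s^*=1/\xi$ and $t=0$. By analytic continuation from $|\xi|=1$, we also have $(v^0_\alpha)^2=\lambda_\alpha(z)$.

Put $\Pi(v):=v_0\cdots v_m$ and $\rho_0(\theta):=|\Pi(\gamma(\theta/2))|$. Each $v_\alpha^0/\xi$ is a polynomial of degree one in $1/\zeta$ whose zero lies on the unit circle. The logarithm of its modulus is therefore the Poisson integral of its boundary values, and
\begin{equation}\label{eqn:g}
g:=\calG(\rho_0)=\frac{|\Pi(v^0)|}{|\xi|^{m+1}}=\frac{|\lambda_0(z)\cdots\lambda_m(z)|^{1/2}}{|\zeta|^{(m+1)/2}}>0.
\end{equation}

Write $v^2:=(v_0^2,\dots,v_m^2)$, and let $dv$ be surface measure on $\mathbb S^m$. Define
$$\tilde K:=\{(v,y)\in\mathbb S^m\times\RR^{d-m}\colon(v^2,y)\in K\},\qquad d\tilde\mu:=\tfrac J2|\Pi(v)|\,w(v^2,y)\,dv\,dy.$$
On each of the $2^{m+1}$ orthants, $d\lambda_1\cdots d\lambda_m=2^m|\Pi|\,dv$. So the square map takes $\tilde\mu$ to $w\,dx$. Norms and inner products without subscripts will be those of $L^2(\tilde K,\tilde\mu)$.

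Let $\calQ_n$ be the space of polynomials $P(v,y)$ that are homogeneous of degree $2n$ when each $v_\alpha$ has degree $1$ and each $y_j$ has degree $2$. Let $k_n\in\calQ_n$ represent evaluation at $\tilde z$. The group $\Gamma$ of diagonal matrices with entries $\pm1$ acts on $v$, and hence unitarily on $\calQ_n$; the element $-\mathrm{Id}$ acts trivially.

\begin{lemma}\label{lem:sym}
$\displaystyle B_n(z,z)=2^{-m-1}\sum_{A\in\Gamma}\langle k_n,k_n\circ A\rangle$.
\end{lemma}

\begin{proof}
The invariant elements of $\calQ_n$ are the forms of degree $n$ in $(v^2,y)$. The functions $\lambda_0,\dots,\lambda_m,y_1,\dots,y_{d-m}$ are a basis of the affine functions, so these forms are the pullbacks of the elements of $\calP_n$. Pulling back preserves norms, and takes evaluation at $z$ to evaluation at $\tilde z$. Hence $B_n(\cdot,z)$ pulls back to the orthogonal projection of $k_n$ onto the invariants, which is $2^{-m-1}\sum_Ak_n\circ A$.
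\end{proof}

Away from the null set $\{s=0\}$ we use coordinates $(\phi,\sigma,\hat y)$ on $\mathbb S^m\times\RR^{d-m}$, defined by
$$v=\frac{\gamma(\phi)+\sum_j\sigma_je_{j+2}}{(1+|\sigma|^2)^{1/2}},\qquad y=\frac{\hat y}{1+|\sigma|^2},\qquad\sigma\in\RR^{m-1}.$$
In these coordinates, $dv=(1+|\sigma|^2)^{-(m+1)/2}d\phi\,d\sigma$ and
\begin{equation}\label{eqn:coord}
s=\frac{e^{i\phi}}{(1+|\sigma|^2)^{1/2}},\quad\frac{s^*}s=e^{-2i\phi},\quad\frac ts=e^{-i\phi}\sigma,\quad\frac y{s^2}=e^{-2i\phi}\hat y.
\end{equation}
We will always write $T:=\sqrt{2n}\,\sigma$. For $F\in\calR$, equation (\ref{eqn:coord}) gives the exact identity
\begin{equation}\label{eqn:exact}
F_n:=F\Bigl(\frac{s^*}s,\frac{\sqrt{2n}\,t}s,\frac y{s^2}\Bigr)=F^\sharp(\phi,T,\hat y),\qquad\hbox{while }F_n(\tilde z)=\Lambda F.
\end{equation}

\section{Beams}\label{sec:beams}

Put
\begin{equation}\label{eqn:bn}
b_n:=\pi J\,g\,\calM(1)\,H_\infty^{1-m}\,(2n)^{-(m-1)/2}\,|\zeta|^{-2n}.
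\end{equation}
We will show that $b_n$ is asymptotically the least value of $\|P\|^2$ among $P\in\calQ_n$ with $P(\tilde z)=1$. We begin with the lower bound.

\begin{proposition}\label{prop:lower}
As $n\to\infty$, we have $\|P\|^2\ge(1-o(1))\,b_n|P(\tilde z)|^2$ uniformly for $P\in\calQ_n$.
\end{proposition}

\begin{proof}
The polynomial $P\Pi$ is homogeneous of degree $2n+m+1$. Expanding it in monomials in $s,s^*,t,y$, we find $F\in\calR$ with $P\Pi=s^{2n+m+1}F_n$. By (\ref{eqn:g}) and (\ref{eqn:exact}),
\begin{equation}\label{eqn:LF}
|\Lambda F|=g\,|\zeta|^{-n}|P(\tilde z)|.
\end{equation}

Fix $0<\eps<1$ and $1\le L<\infty$. We integrate only over the points $(\phi,\sigma,\hat y)$ with
\begin{equation}\label{eqn:region}
T\in[-L,L]^{m-1},\qquad\hat y=\eps y_{2\phi}+(1-\eps)u,\quad u\in K_{2\phi}.
\end{equation}
As $n\to\infty$, the image $(v^2,y)$ of such a point is uniformly close to
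$$\eps f(e^{2i\phi})+(1-\eps)\bigl(\lambda(f(e^{2i\phi})),u\bigr).$$
There each $\ell_i$ with $i\notin I$ is at least $\eps\min_E\ell_i>0$. The remaining inequalities $\lambda_\alpha=v_\alpha^2\ge0$ are automatic. So the region (\ref{eqn:region}) lies in $\tilde K$ for large $n$.

For large $n$, independently of $P$, the following also hold on this region:
\begin{itemize}
\item $w(v^2,y)\ge\kappa(\eps)\,w_{2\phi}(u)$, where $\kappa(\eps)\to1$ as $\eps\to0$, by uniform continuity;
\item $|\Pi|\le\rho_0(2\phi)+\eps$, so that $|P|^2|\Pi|\ge|P\Pi|^2/(\rho_0(2\phi)+\eps)$;
\item $|s|^{2(2n+m+1)}\,dv\,dy\ge(1-\eps)^{d+1}(2n)^{-(m-1)/2}e^{-|T|^2}\,d\phi\,dT\,du$.
\end{itemize}

Now define $F^\eps\in\calR$ by
$$F^\eps(\eta,\tau,Y):=F\bigl(\eta,\tau,\eps Y_f(\eta)+(1-\eps)Y\bigr).$$
Then $\Lambda F^\eps=\Lambda F$, and $(F^\eps)^\sharp(\phi,T,u)=F^\sharp(\phi,T,\hat y)$ on (\ref{eqn:region}). Therefore
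$$\|P\|^2\ge\pi J\,\kappa(\eps)(1-\eps)^{d+1}(2n)^{-(m-1)/2}\,\|F^\eps\|^2_{1/(\rho_0+\eps),\,L}.$$
By Lemmas \ref{lem:M} and \ref{lem:H} and equation (\ref{eqn:LF}),
$$\|F^\eps\|^2_{1/(\rho_0+\eps),\,L}\ge\frac{\calM(1)H_L^{1-m}}{\calG(\rho_0+\eps)}\,g^2\,|\zeta|^{-2n}|P(\tilde z)|^2.$$
Since $H_L\to H_\infty$ as $L\to\infty$ and $\calG(\rho_0+\eps)\to g$ as $\eps\to0$, the result follows.
\end{proof}

For the upper bound, fix $F\in\calR$. When $n$ is large, $P^F_n:=s^{2n}F_n$ is a polynomial and belongs to $\calQ_n$. We call it a \emph{beam}. By (\ref{eqn:exact}), $P_n^F(\tilde z)=\zeta^n\Lambda F$.

\begin{lemma}\label{lem:beam}
For $F,F'\in\calR$,
$$(2n)^{(m-1)/2}\langle P_n^F,P_n^{F'}\rangle\longrightarrow\pi J\,\langle F,F'\rangle_{\rho_0,\infty}.$$
The measures $(2n)^{(m-1)/2}|P_n^F|^2\tilde\mu$, projected to $\mathbb S^m$, converge weak-$*$ to a measure on $\gamma$ without atoms.
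\end{lemma}

\begin{proof}
Put $r_n:=1+|T|^2/2n$. In the variables $(\phi,T,y)$, the left-hand side is the integral of
\begin{equation}\label{eqn:integrand}
r_n^{-2n-(m+1)/2}\,F^\sharp(\phi,T,r_ny)\,\overline{F'^\sharp(\phi,T,r_ny)}\;\tfrac J2|\Pi(v)|\,(w1_K)(v^2,y).
\end{equation}
Here $y$ stays in a bounded set, and $r_n^{-2n}$ decreases to $e^{-|T|^2}$. So for $n\ge n_0$ the integrand is dominated by $C(1+|T|)^Cr_{n_0}^{-2n_0}$, which is integrable if $n_0$ is large.

For fixed $(\phi,T)$ we have $v\to\gamma(\phi)$. If $y\notin K_{2\phi}$, then some $\ell_i$ is negative at the limit point. If $y$ is interior to $K_{2\phi}$, then $y$ is a proper convex combination of $y_{2\phi}$ and a point of $K_{2\phi}$, so every $\ell_i$ with $i\notin I$ is positive at the limit point. Thus $(w1_K)(v^2,y)\to w_{2\phi}(y)1_{K_{2\phi}}(y)$ almost everywhere, and (\ref{eqn:integrand}) converges in $L^1$ to the required limit.

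Inserting a continuous function of $v$ proves the second assertion, and the limit measure is absolutely continuous in $\phi$.
\end{proof}

We will use the following elementary fact twice.

\begin{lemma}\label{lem:sing}
Let $\mu$ be a measure on a compact metric space. Suppose $|f_n|^2\mu$ and $|f'_n|^2\mu$ converge weak-$*$ to mutually singular finite measures. Then $\int f_n\overline{f'_n}\,d\mu\to0$.
\end{lemma}

\begin{proof}
Choose a continuous $0\le\chi\le1$ such that $\chi$ has small integral for the first limit and $1-\chi$ has small integral for the second. Apply the Cauchy--Schwarz inequality to $\int\chi f_n\overline{f'_n}\,d\mu$ and to $\int(1-\chi)f_n\overline{f'_n}\,d\mu$.
\end{proof}

\begin{lemma}\label{lem:orth}
If $A\in\Gamma\setminus\{\pm\mathrm{Id}\}$ and $F,F'\in\calR$, then
$$n^{(m-1)/2}\langle P_n^F,P_n^{F'}\circ A\rangle\longrightarrow0.$$
\end{lemma}

\begin{proof}
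If $A$ does not preserve the plane of $\gamma$, then $\gamma$ and $A\gamma$ have at most two common points. The result follows from Lemmas \ref{lem:beam} and \ref{lem:sing}.

Otherwise $A$ is an orthogonal involution of that plane. It is not $\pm\mathrm{Id}$ there, since no coordinate of $\gamma$ vanishes identically. So it is a reflection, and $A$ acts by $(\phi,\sigma)\mapsto(\phi_0-\phi,O\sigma)$ with $O$ orthogonal. The integrand is now $e^{2in(2\phi-\phi_0)}$ times a function that converges in $L^1$, for the same reasons as (\ref{eqn:integrand}). Apply the Riemann--Lebesgue lemma.
\end{proof}

\section{The Christoffel function of a convex polytope}\label{sec:main}

\begin{theorem}\label{thm:main}
Formula (\ref{eqn:main}) holds at every regular point $z$.
\end{theorem}

\begin{proof}
Let $\delta>0$. By Lemmas \ref{lem:M} and \ref{lem:H}, there is $F\in\calR$ with $\Lambda F=1$ and
$$\|F\|^2_{\rho_0,\infty}<(1+\delta)\,g\,\calM(1)H_\infty^{1-m}.$$
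Then $Q_n:=\zeta^{-n}P_n^F$ satisfies $Q_n(\tilde z)=1$, and Lemma \ref{lem:beam} gives $\|Q_n\|^2\le(1+\delta)b_n$ for large $n$.

The least value of $\|P\|^2$ subject to $P(\tilde z)=1$ is $\|k_n\|^{-2}$. As $\delta$ is arbitrary, Proposition \ref{prop:lower} now shows that
$$\|k_n\|^{-2}\sim b_n.$$
Since $Q_n-k_n/\|k_n\|^2$ is orthogonal to $k_n$, we also have
\begin{equation}\label{eqn:close}
\bigl\|Q_n-k_n/\|k_n\|^2\bigr\|^2=\|Q_n\|^2-\|k_n\|^{-2}\le2\delta\,b_n
\end{equation}
for large $n$.

Let $A\ne\pm\mathrm{Id}$. By Lemma \ref{lem:orth}, $\langle Q_n,Q_n\circ A\rangle=o(b_n)$. Together with (\ref{eqn:close}), and letting $\delta\to0$, this gives $\langle k_n,k_n\circ A\rangle=o(\|k_n\|^2)$. Only two terms survive in Lemma \ref{lem:sym}, so
$$B_n(z,z)\sim\frac1{2^m\,b_n}.$$

Finally, substitute into (\ref{eqn:bn}) the value of $H_\infty$, formula (\ref{eqn:g}), and $\calM(1)=(1-|\zeta|^{-2})G(z)$. With $|\zeta|=e^V$ we obtain
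$$\frac1{2^mb_n}=\frac{n^{(m-1)/2}\,e^{2nV}}{J\,G(z)\,|\lambda_0(z)\cdots\lambda_m(z)|^{1/2}}\left(\frac{e^V}{2\pi(1-e^{-2V})}\right)^{(m+1)/2}.$$
The quantity in parentheses is $e^{2V}/(4\pi\sinh V)$, which gives (\ref{eqn:main}).
\end{proof}

For $K=[-1,1]$ this is (\ref{eqn:szego}). The theorem also sharpens the `max' formula of \cite{Mau} to an asymptotic formula for the kernels themselves.

\begin{corollary}
Suppose every $S\in\calS(K)$ is a simplex, and $w$ is positive and continuous on $\RR^d$. Let $B_n^S$ be the kernel of $w\,dx$ on $S$. Then for $z\in\Omega\setminus\RR^d$,
$$B_n(z,z)\sim\max\{B_n^S(z,z)\colon S\in\calS(K)\}.$$
\end{corollary}

\begin{proof}
Apply Proposition \ref{prop:generic} and Theorem \ref{thm:main} to $K$ and to each $S$. For the maximizing simplex we may use the same ellipse as for $K$, and the two asymptotic formulas agree. For the other simplices the exponent is strictly smaller.
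\end{proof}

We illustrate the theorem with two polygons, taking $w=1$.

First let $K$ be the quadrilateral with vertices $(0,0)$, $(1,0)$, $(\frac34,\frac34)$, $(0,1)$, whose extremal function is computed in \cite{Mau}. Here $\calS(K)$ consists of two triangles. One has
$$(\lambda_0,\lambda_1,\lambda_2)=(1-x_1-\tfrac13x_2,\ x_1,\ \tfrac13x_2),\qquad J=3,$$
and the other is its mirror image. Put $M(z_1,z_2):=|1-z_1-\frac13z_2|+|z_1|+\frac13|z_2|$. If $z\in\Omega$ and $\cosh V:=M(z_1,z_2)>M(z_2,z_1)$, then
$$B_n(z,z)\sim\frac{\sqrt n\;e^{(2n+3)V}}{(4\pi\sinh V)^{3/2}\,|z_1z_2(3-3z_1-z_2)|^{1/2}}.$$
This includes real points, such as $(2,\frac14)$.

Next let $K=[-1,1]^2$, and take $z\in\Omega$ with $V:=V_{[-1,1]}(z_1)>V_{[-1,1]}(z_2)$. Now $S$ is the strip $\{|x_1|\le1\}$, with $m=1$, $J=2$, $y=x_2$ and $K_\theta=[-1,1]$. Expand $F$ in (\ref{eqn:M}) in terms of the orthonormal Legendre polynomials $L_j(y)$. This gives $1/G(z)=\sum_j|L_j(z_2)|^2e^{-2jV}$, and so
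$$B_n(z,z)\sim\frac{e^{(2n+2)V}}{4\pi\sinh V\,|z_1^2-1|^{1/2}}\sum_{j\ge0}|L_j(z_2)|^2e^{-2jV}.$$
This agrees with what one gets from the product basis and (\ref{eqn:szego}). In contrast with the first example, there is no factor $\sqrt n$.

\section{The kernel off the diagonal}\label{sec:off}

In this section the supporting sets are simplices, so $m=d$.

\begin{theorem}\label{thm:off}
Let $z=f(\zeta)$ and $z'=f'(\zeta')$, where $|\zeta|,|\zeta'|>1$ and $f,f'$ are regular ellipses whose supporting sets are simplices. Let $E,E'$ be their real loci.
\begin{enumerate}
\item The probability measures $\nu_n:=|B_n(x,z)|^2w(x)\,dx/B_n(z,z)$ on $K$ converge weak-$*$ to the image $\nu$ of $\omega_\zeta$ under $\theta\mapsto f(e^{i\theta})$.
\item If $E\cap E'$ is finite, then $C_n(z,z')\to0$.
\item If $f=f'$, then
$$|C_n(z,z')|^2\longrightarrow\left(\frac{(|\zeta|^2-1)(|\zeta'|^2-1)}{|\zeta\overline{\zeta'}-1|^2}\right)^{(d+1)/2}.$$
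\end{enumerate}
\end{theorem}

\begin{proof}
For (1.)\ we differentiate with respect to the weight, in the manner of \cite{BBW}. Let $\psi$ be real and continuous on $K$, and let $B_n^r$ be the kernel for $we^{r\psi}$, $r\in\RR$. Use $B_n(\cdot,z)/B_n(z,z)$ as a competitor in (\ref{eqn:chr}) for this weight. By Theorem \ref{thm:main} and Lemma \ref{lem:M}(3),
$$\int e^{r\psi}d\nu_n\ge\frac{B_n(z,z)}{B_n^r(z,z)}\longrightarrow\exp\Bigl(r\int\psi\,d\nu\Bigr).$$
Any weak-$*$ limit point $\nu^*$ of $(\nu_n)$ inherits this inequality for all $r$, with equality at $r=0$. Differentiating there gives $\int\psi\,d\nu^*=\int\psi\,d\nu$.

The limit measures for $z$ and $z'$ have no atoms, so they are mutually singular if $E\cap E'$ is finite. Now (2.)\ follows from the reproducing property and Lemma \ref{lem:sing}.

For (3.), let $\mathcal H$ be the completion of $\calR$ in the norm $\|\cdot\|_{\rho_0,\infty}$. Let $\kappa_\zeta,\kappa_{\zeta'}\in\mathcal H$ represent the functionals $\Lambda$ for the two points. Let $D$ be the outer function on $\{|\zeta|>1\}$ with $|D(e^{i\theta})|^2=\rho_0(\theta)w(f(e^{i\theta}))$. The closure of the polynomials in $1/\zeta$ for this weight has reproducing kernel
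$$\frac1{D(\zeta)\overline{D(\zeta')}\,\bigl(1-1/(\zeta\overline{\zeta'})\bigr)}$$
(see \cite[Chapter XII]{Sz}). The orthogonal decomposition in the proof of Lemma \ref{lem:H} and Mehler's formula then give
\begin{equation}\label{eqn:limitkernel}
|\langle\kappa_{\zeta'},\kappa_\zeta\rangle_{\mathcal H}|=\frac{\pi^{-(d-1)/2}}{|D(\zeta)D(\zeta')|\;|1-1/(\zeta\overline{\zeta'})|^{(d+1)/2}}.
\end{equation}

Choose $F,F'\in\calR$ as in the proof of Theorem \ref{thm:main}, for $z$ and $z'$ respectively. As $\delta\to0$ they tend in $\mathcal H$ to positive multiples of $\kappa_\zeta$ and $\kappa_{\zeta'}$. Let $k_n,k_n'$ be the lifted kernels. As in Lemma \ref{lem:sym},
$$B_n(z,z')=2^{-d-1}\sum_{A\in\Gamma}\langle k_n',k_n\circ A\rangle .$$
By (\ref{eqn:close}), we may replace $k_n$ and $k_n'$ by multiples of $P_n^F$ and $P_n^{F'}$, with relative error $O(\sqrt\delta)$ in norm. Lemma \ref{lem:orth} removes the terms with $A\neq\pm\mathrm{Id}$, and Lemma \ref{lem:beam} evaluates the other two. Letting $\delta\to0$,
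$$|C_n(z,z')|\longrightarrow\frac{|\langle\kappa_{\zeta'},\kappa_\zeta\rangle_{\mathcal H}|}{\|\kappa_\zeta\|_{\mathcal H}\|\kappa_{\zeta'}\|_{\mathcal H}},$$
and (\ref{eqn:limitkernel}) completes the proof.
\end{proof}

\begin{remark}\rm
Adding a mass $r>0$ at $z'$ changes $B_n(z,z)$ to
$$B_n(z,z)-\frac{r|B_n(z,z')|^2}{1+rB_n(z',z')}.$$
So the ratio of the new kernel to the old one tends to $1-\lim|C_n(z,z')|^2$, which is the kind of limit studied in \cite{BPSS}. In case (2.)\ of the theorem the added mass has no asymptotic effect at $z$. In case (3.)\ its effect depends only on $d$, $\zeta$ and $\zeta'$.
\end{remark}

Finally, when $S$ is a simplex, the proof of Theorem \ref{thm:main} uses the measure only near the ellipse. Its support need not be a polytope, or even convex.

\begin{theorem}
Let $S=\{\lambda_0\geq0,\dots,\lambda_d\ge0\}$ be a simplex with $\sum\lambda_\alpha=1$, and let $f$ be an ellipse satisfying condition 1 of Definition \ref{def:regular}. Let $\mu$ be a finite positive measure on $S$. Suppose that on a neighborhood $U$ of $E$ in $S$ we have $d\mu=w\,dx$, with $w$ positive and continuous. Then the kernel of $\mu$ satisfies (\ref{eqn:main}) at $z=f(\zeta)$, $|\zeta|>1$, with $m=d$, $V=\log|\zeta|$, and $G(z)$ as in Lemma \ref{lem:M}(3).
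\end{theorem}

\begin{proof}
Let $\tilde\mu$ be the $\Gamma$-invariant lift of $\mu$ to $\mathbb S^d$, so that Lemma \ref{lem:sym} still holds. The preimage $\tilde U$ of $U$ is a neighborhood of all the circles $A\gamma$, and on it $\tilde\mu$ has the same form as before. The proof of Proposition \ref{prop:lower} integrates only over $\tilde U$ when $n$ is large.

On $\mathbb S^d\setminus\tilde U$, each $|s\circ A|$ is bounded by a constant less than $1$. Since $|P_n^F|\le Cn^C|s|^{2n-C}$ on the sphere, all the functions $P_n^F\circ A$ are exponentially small there. So Lemmas \ref{lem:beam} and \ref{lem:orth} are unaffected, and the proof of Theorem \ref{thm:main} applies.
\end{proof}

\end{document}
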